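\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\newcommand{\D}{{\rm D}}
\newcommand{\HH}{{\rm H}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{Minkowski Inequalities via Uniformly Elliptic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Extended Minkowski Inequality of Agostiniani,
Fogagnolo and Mazzieri, for all smooth bounded open sets $\Om\subset\R^n$ and all
$n\geq3$. In place of the $p$-capacitary potentials we use solutions of a
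uniformly elliptic equation, which are smooth up to the boundary and harmonic
near infinity. One application of the Divergence Theorem bounds their flux by a
weighted integral of the mean curvature. Comparison with radial solutions then
shows that, for a suitable equation, the weight is almost bounded by one and the
flux is almost as large as the perimeter of the strictly outward minimising hull
of $\Om$.
\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 53A07, 35J62, 49Q10, 52A40.}

\section{Introduction and statements of the main results}

Throughout the paper, $n\geq 3$ and $\Om\subset\R^n$ is a nonempty bounded open
set with smooth boundary. We write $\nu$ for its exterior unit normal and $\HH$
for the sum of the principal curvatures of $\pa\Om$. For convex $\Om$, the
Minkowski Inequality~\cite{Min} reads
\begin{equation}\label{classical}
\left(\frac{|\pa\Om|}{|\Sf^{n-1}|}\right)^{\!\frac{n-2}{n-1}}
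\leq\frac1{|\Sf^{n-1}|}\int_{\pa\Om}\frac{\HH}{n-1}\dd\sigma .
\end{equation}
It is a long-standing problem to decide how far convexity can be relaxed. By
means of the Inverse Mean Curvature Flow (IMCF), Guan and Li~\cite{GL}
proved~\eqref{classical} for starshaped mean-convex sets, and Huisken~\cite{Hui}
for outward minimising sets (see also~\cite{HI,FS}). Agostiniani, Fogagnolo and
Mazzieri~\cite{AFM} then used $p$-harmonic functions to obtain a version that is
valid for every $\Om$. It involves the perimeter $|\pa\Om^*|$ of the
\emph{strictly outward minimising hull} of $\Om$ (Definition~\ref{def:hull}),
which is the least perimeter of a bounded set containing $\Om$. For $n=3$, it has
recently been shown that $|\pa\Om^*|$ can even be replaced by
$|\pa\Om|$~\cite{FM26,LL,LW}. Those arguments are specific to surfaces, and the
corresponding question for $n\geq4$ is open.

Our purpose is to give a simpler proof of the main result
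of~\cite[Theorem 1.1]{AFM}, in all dimensions.

\begin{theorem}[Extended Minkowski Inequality]\label{main}
With $\HH^+=\max\{\HH,0\}$, every $\Om$ satisfies
\begin{equation}\label{mainf}
\left(\frac{|\pa\Om^*|}{|\Sf^{n-1}|}\right)^{\!\frac{n-2}{n-1}}
\leq\frac1{|\Sf^{n-1}|}\int_{\pa\Om}\frac{\HH^+}{n-1}\dd\sigma
\leq\frac1{|\Sf^{n-1}|}\int_{\pa\Om}\left|\frac{\HH}{n-1}\right|\dd\sigma .
\end{equation}
Balls give equality. Hence the minimum over all $\Om$ of
$|\pa\Om^*|^{-\frac{n-2}{n-1}}\int_{\pa\Om}|\HH|\dd\sigma$ exists and equals
$(n-1)|\Sf^{n-1}|^{\frac1{n-1}}$.
\end{theorem}

The theorem will follow from an inequality that holds for a whole class of
exterior problems. Call a smooth function $b:[0,\infty)\to[0,\infty)$
\emph{admissible} if, for some constant $\Lambda$,
\[
b(s)=s\quad\text{for }s\leq1,\qquad\qquad 1\leq b'\leq\Lambda\quad\text{everywhere}.
\]
Set $A(\xi)=b^{-1}(|\xi|)\,\xi/|\xi|$, so that $A(\xi)=\xi$ for $|\xi|\leq1$.
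Given $T>0$, the \emph{potential} of $\Om$ is the solution, constructed in
Section~\ref{sec:prep}, of
\begin{equation}\label{pb}
\begin{cases}
\dive A(\D u)=0&\text{in }\R^n\setminus\overline\Om,\\
u=T&\text{on }\pa\Om,\\
u(x)\to0&\text{as }|x|\to\infty .
\end{cases}
\end{equation}
Its \emph{current} and its \emph{flux} are
\[
X=-A(\D u)\qquad\text{and}\qquad\Phi=\int_{\pa\Om}|X|\dd\sigma .
\]
Thus $X$ is divergence free and $|\D u|=b(|X|)$.

\begin{theorem}[Flux Inequality]\label{flux}
For every admissible $b$ and every $T>0$,
\begin{equation}\label{fluxf}
\left(\frac{\Phi}{|\Sf^{n-1}|}\right)^{\!\frac{n-2}{n-1}}
\leq\frac1{|\Sf^{n-1}|}\int_{\pa\Om}|X|^{\frac{n-2}{n-1}}\,\frac{\HH}{n-1}\dd\sigma .
\end{equation}
\end{theorem}

Neither $b$ nor $T$ appears explicitly in~\eqref{fluxf}. In Theorem~\ref{sat} we
choose them so that
\[
|X|\leq1+\delta\quad\text{on }\pa\Om\qquad\text{and}\qquad
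\Phi\geq|\pa\Om^*|-\delta,
\]
with $\delta>0$ as small as we please, and Theorem~\ref{main} follows. As
in~\cite{AFM}, two further inequalities are immediate consequences.

\begin{corollary}[Outward Minimising and Volumetric Inequalities]\label{cor}
If $\Om$ is outward minimising, then~\eqref{classical} holds. Moreover, every
$\Om$ satisfies
\begin{equation}\label{vol}
\left(\frac{|\Om|}{|\mathbb B^n|}\right)^{\!\frac{n-2}{n}}
\leq\frac1{|\Sf^{n-1}|}\int_{\pa\Om}\left|\frac{\HH}{n-1}\right|\dd\sigma ,
\end{equation}
with equality exactly for balls.
\end{corollary}

\subsection{Summary}
Section~\ref{sec:method} compares the argument with earlier ones and is not used
in the proofs. Section~\ref{sec:prep} contains the standard facts about
problem~\eqref{pb}. Theorem~\ref{flux} is proved in Section~\ref{sec:flux}, and
Theorem~\ref{main} in Section~\ref{sec:main}.

\section{Degenerate Versus Uniformly Elliptic Potentials}\label{sec:method}

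\subsection{Weak flows and $p$-capacitary potentials}
The IMCF approach needs the existence theory of~\cite{HI}, a monotonicity formula
that survives the jumps of the flow, and an analysis of large times. As explained
in~\cite{AFM}, it yields the extended inequality for $n\leq7$, after smoothing
the hull.

The proof in~\cite{AFM} rests instead on the regularity theory and the
asymptotics of the degenerate $p$-Laplace equation. After a conformal change of
metric, it establishes two monotonicity formulas, each with its own cut-off near
the critical set. These give an $L^p$-Minkowski Inequality. Finally, the
$p$-capacity is shown to tend to $|\pa\Om^*|$ as $p\to1^+$, using Sobolev
constants and the regularity and smooth approximation of $\pa\Om^*$. The later
treatments~\cite{BFM,BPP} refine this scheme and extend it to manifolds. They
retain the $p$-Laplacian and the limit $p\to1^+$.

\subsection{Potentials with saturating current}
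Our starting point is that one computation behind these monotonicity formulas,
when written in terms of $X$ and with the right exponent, uses no homogeneity of
the equation. It only needs the equation to be elliptic and isotropic. We may
therefore prescribe the equation separately for small and for large gradients.

For small gradients we take the Laplace equation, so the potential is smooth at
its critical points and has an elementary expansion at infinity. For large
gradients we let $b$ grow steeply, so that the current can hardly exceed $1$. At
a high voltage $T$, such a conductor should carry about the largest flux
compatible with $|X|\leq1$. The max-flow min-cut principle~\cite{Str} suggests
that this flux is $|\pa\Om^*|$, and Theorem~\ref{sat} proves directly the two
estimates we need. No monotonicity formula, degenerate equation or regularity of
the hull is involved, and no limit of solutions is taken. The $L^p$-Minkowski
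Inequality is bypassed, and we do not reprove it.

Several ingredients have precedents. The plan of integrating a vector field of
nonnegative divergence built from an exterior potential comes
from~\cite{AM,FMP,AFM}. For $b(s)=s$, Theorem~\ref{flux} follows from the
monotonicity formula of Agostiniani and Mazzieri~\cite{AM} at its threshold
exponent. Cederbaum and Miehe~\cite{CM} treat that harmonic case by a Euclidean
divergence inequality, and~\cite{BFM} contains the corresponding family of
formulas for $p$-harmonic functions. The matrix inequality in Lemma~\ref{div} is
the refined Kato inequality of Stein and Weiss~\cite{SW}. Working with the
differential of $A(\D u)$ rather than with $\D^2u$ is a device used for the
$p$-Laplacian by Serrin and Zou~\cite{SZ}, and interior balls serve as barriers
in~\cite{Mos}. What appears to be new is the Flux Inequality for a general $b$,
together with the choice of $b$ that turns it into~\eqref{mainf}.

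\section{Preparatory material}\label{sec:prep}

Let $b$ be admissible and put $a=b^{-1}$. Then $A=\D W$, where
$W(\xi)=\int_0^{|\xi|}a(s)\dd s$ is smooth. For $\xi\neq0$, the symmetric matrix
$\D A(\xi)$ has eigenvalue $a'(|\xi|)$ on $\R\xi$ and eigenvalue
$a(|\xi|)/|\xi|$ on $\xi^\perp$. Hence
\begin{equation}\label{ell}
\Lambda^{-1}I\leq\D A\leq I .
\end{equation}
We use the classical De Giorgi--Nash and Schauder theory in the following form.
See~\cite[Chapter 4]{LU} and~\cite[Chapters 6 and 8]{GT}, and
also~\cite[Theorem 1]{Lie} for the $C^{1,\alpha}$ estimate at the boundary.

\begin{theorem}[Classical regularity]\label{reg}
Let $A$ be the gradient of a smooth function and satisfy~\eqref{ell}. Let $u$ be
a bounded weak solution of $\dive A(\D u)=0$ in an open set $U$ with smooth
boundary, with $\D u\in L^2(U)$ and with constant trace on $\pa U$. Then $u$ is
smooth up to $\pa U$, and $|\D u(x)|\leq C(n,\Lambda)\|\D u\|_{L^2(B_1(x))}$
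whenever $B_1(x)\subset U$.
\end{theorem}

Let $\mathcal D=\{v\in L^{2n/(n-2)}(\R^n):\D v\in L^2(\R^n)\}$, a Hilbert space
with norm $\|\D v\|_{L^2}$. By~\eqref{ell}, the energy $\int_{\R^n}W(\D v)$ is
continuous, strictly convex and coercive on $\mathcal D$. It therefore has a
unique minimiser $u$ among the $v\in\mathcal D$ that equal $T$ on $\Om$. This is
the potential of $\Om$. Truncation does not increase the energy, so
$0\leq u\leq T$. The Euler--Lagrange equation is
\begin{equation}\label{weak}
\int_{\R^n}\langle A(\D u),\D\eta\rangle\dd x=0
\qquad\text{for all }\eta\in\mathcal D\text{ vanishing on }\Om .
\end{equation}

\begin{lemma}[Smoothness and asymptotics]\label{asy}
The potential is smooth on $\R^n\setminus\Om$ and solves~\eqref{pb}. On $\pa\Om$
we have $X=|X|\,\nu$. The number $m=\Phi/|\Sf^{n-1}|$ is positive, and as
$|x|\to\infty$
\begin{equation}\label{exp}
X=m\,\frac{x}{|x|^n}+O(|x|^{-n}),\qquad
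\D X=m\,\D\Big(\frac{x}{|x|^n}\Big)+O(|x|^{-n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{reg} gives smoothness and, since $\D u\in L^2$, also $\D u\to0$ at
infinity. Outside a large ball we thus have $X=-\D u$, and $u$ is harmonic there.
As $u\in L^{2n/(n-2)}$, the mean value property shows that $u\to0$. The expansion
of $u$ in spherical harmonics, which may be differentiated termwise, then
gives~\eqref{exp} for some constant $m$.

Since $u$ takes its maximum value $T$ on all of $\pa\Om$, we have $X=|X|\,\nu$
there. The Divergence Theorem for $X$ now identifies $m|\Sf^{n-1}|$ with $\Phi$.
Finally, $\Phi>0$ by Hopf's Lemma, because $u$ is not constant on the unbounded
component of $\R^n\setminus\overline\Om$.
\end{proof}

\section{Proof of the Flux Inequality}\label{sec:flux}

Write $M=\D X$, that is $M_{ij}=\pa_jX_i$, and set $\gamma=n/(n-1)$. For $\ep>0$
consider the vector field
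\[
Y_\ep=(|X|^2+\ep)^{-\gamma/2}\,MX ,
\]
which is smooth on the whole of $\R^n\setminus\Om$.

\begin{lemma}[Divergence of $Y_\ep$]\label{div}
We have $\dive Y_\ep\geq0$.
\end{lemma}

\begin{proof}
Since $\dive X=0$, we have $\dive(MX)=\pa_i(\pa_jX_i\,X_j)=\tr(M^2)$. Also
$\D|X|^2=2M^{\top}X$. Therefore
\begin{equation}\label{divY}
\dive Y_\ep=(|X|^2+\ep)^{-\gamma/2}
\left[\tr(M^2)-\gamma\,\frac{\langle M^2X,X\rangle}{|X|^2+\ep}\right].
\end{equation}
By the chain rule $M=-K\,\D^2u$, where $K=\D A(\D u)$ is symmetric and positive
definite. The matrix
\[
N=K^{-1/2}MK^{1/2}=-K^{1/2}\,\D^2u\,K^{1/2}
\]
is symmetric and similar to $M$. Hence $\tr N=\dive X=0$ and $\tr(M^2)=|N|^2$,
where $|N|$ is the Hilbert--Schmidt norm. Being parallel to $\D u$, the vector
$X$ is zero or an eigenvector of $K$, so
\[
\langle M^2X,X\rangle=\langle N^2K^{-1/2}X,K^{1/2}X\rangle=|NX|^2 .
\]
The eigenvalues $\mu_i$ of $N$ have sum zero. By the Cauchy--Schwarz inequality,
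\[
\mu_i^2=\Big(\sum_{j\neq i}\mu_j\Big)^2\leq(n-1)\big(|N|^2-\mu_i^2\big),
\]
that is, $\gamma\mu_i^2\leq|N|^2$ for every $i$. Thus
$\gamma|NX|^2\leq|N|^2|X|^2$, and the bracket in~\eqref{divY} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flux}]
On $\pa\Om$ we have $X=|X|\,\nu$, so the tangential divergence of $X$ is
$|X|\,\HH$. Hence $0=\dive X=\langle M\nu,\nu\rangle+|X|\,\HH$, and
\[
\langle MX,\nu\rangle=-|X|^2\,\HH\qquad\text{on }\pa\Om .
\]
Take $r$ so large that $\overline\Om\subset B_r$ and, by~\eqref{exp}, $X\neq0$ on
$\pa B_r$. Integrating Lemma~\ref{div} over $B_r\setminus\overline\Om$ gives
\[
\int_{\pa\Om}\frac{|X|^2\,\HH}{(|X|^2+\ep)^{\gamma/2}}\dd\sigma
\geq-\int_{\pa B_r}\frac{\langle MX,x/r\rangle}{(|X|^2+\ep)^{\gamma/2}}\dd\sigma .
\]
Since $2-\gamma=\frac{n-2}{n-1}>0$, we may let $\ep\to0$ by dominated
convergence, and obtain
\[
\int_{\pa\Om}|X|^{\frac{n-2}{n-1}}\,\HH\dd\sigma
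\geq-\int_{\pa B_r}|X|^{-\gamma}\,\langle MX,x/r\rangle\dd\sigma .
\]
By~\eqref{exp}, on $\pa B_r$ we have
\[
|X|^{-\gamma}=m^{-\gamma}r^{n}\big(1+O(r^{-1})\big),\qquad
\langle MX,x/r\rangle=-(n-1)\,m^2r^{1-2n}\big(1+O(r^{-1})\big).
\]
As $r\to\infty$, the right hand side of the last inequality therefore tends to
$(n-1)|\Sf^{n-1}|\,m^{\frac{n-2}{n-1}}$. Since $m=\Phi/|\Sf^{n-1}|$, this
is~\eqref{fluxf}.
\end{proof}

\section{Proof of the Extended Minkowski Inequality}\label{sec:main}

\subsection{The strictly outward minimising hull}
We denote the perimeter by $P$ and refer to~\cite{Mag} for its basic properties.
In this subsection all sets are bounded and have finite perimeter, and inclusions
are understood up to null sets.

\begin{definition}[see~\cite{HI,AFM,FM22}]\label{def:hull}
A set $E$ is \emph{outward minimising} if $P(E)\leq P(F)$ for all $F\supset E$,
and \emph{strictly} so if equality forces $F=E$. The hull $\Om^*$ is the measure
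theoretic interior of a strictly outward minimising set of least volume
containing $\Om$, and $|\pa\Om^*|=P(\Om^*)$.
\end{definition}

This perimeter is also the $(n-1)$-dimensional measure of the topological
boundary of $\Om^*$ (see~\cite[Theorem 1.3]{HI}), so the notation is unambiguous.
The one property of the hull that we need is well known~\cite{FM22}, and we
include its proof for completeness.

\begin{lemma}[Least perimeter]\label{hull}
If $F\supset\Om$, then $P(F)\geq|\pa\Om^*|$.
\end{lemma}

\begin{proof}
Write $E=\Om^*$. By compactness and lower semicontinuity, there is a set $G$ of
least perimeter subject to $\Om\subset G\subset E$, and we may take it of largest
volume among such minimisers. For $F\supset\Om$, submodularity of the perimeter
gives
\[
P(F)\geq P(F\cap E)+\big[P(F\cup E)-P(E)\big]\geq P(G).
\]
If $F\supset G$ and $P(F)=P(G)$, the bracket vanishes. Then $F\subset E$, and so
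$F=G$ by maximality. Thus $G$ is strictly outward minimising. As $E$ has least
volume, $G=E$.
\end{proof}

\subsection{Minimising hulls and saturating currents}

\begin{theorem}[Saturation]\label{sat}
For every $\delta\in(0,1]$ there are an admissible $b$ and a number $T>0$ such
that
\[
|X|\leq1+\delta\quad\text{on }\pa\Om\qquad\text{and}\qquad
\Phi\geq|\pa\Om^*|-\delta .
\]
\end{theorem}

\begin{proof}
Put $\lambda=1+\delta$. Fix $0<\rho\leq R$ such that $\Om\subset B_R(0)$ and
$B_\rho(x-\rho\nu(x))\subset\Om$ for all $x\in\pa\Om$. Let $\beta(s)=0$ for
$s\leq1$ and $\beta(s)=e^{-1/(s-1)}$ for $s>1$. This function is smooth, with
$0\leq\beta'\leq1$. For $k>0$ define
\[
b(s)=s+k\beta(s),\qquad
\psi(t)=\int_t^\infty b(\lambda s^{1-n})\dd s,\qquad
T=\rho\,\psi(1).
\]
Then $b$ is admissible. Since $\lambda>1$,
\begin{equation}\label{Tlarge}
T\geq k\rho\int_1^\infty\beta(\lambda s^{1-n})\dd s\longrightarrow\infty
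\qquad\text{as }k\to\infty .
\end{equation}
Since $\lambda\leq2$, for every $k$ we also have
\begin{equation}\label{tail}
\psi(t)=\frac{\lambda\,t^{2-n}}{n-2}\leq1\qquad\text{for }t\geq2 .
\end{equation}

\smallskip\noindent\emph{Step 1: radial barriers.}
Given a ball $B_r(z)$, let $v_{z,r}(x)=r\,\psi(|x-z|/r)$ outside the ball and
$v_{z,r}=r\,\psi(1)$ inside. This function belongs to $\mathcal D$
by~\eqref{tail}. Outside the ball,
\[
A(\D v_{z,r})=-\lambda\,r^{n-1}\frac{x-z}{|x-z|^n}
\]
is divergence free, so $v_{z,r}$ satisfies~\eqref{weak} with $B_r(z)$ in place of
$\Om$. We claim that
\begin{equation}\label{comp}
v_{z,\rho}\leq u\leq v_{0,R}\qquad\text{whenever }B_\rho(z)\subset\Om .
\end{equation}
Indeed, let $v=v_{z,\rho}$. As $v\leq T$, the function $\eta=(v-u)^+$ vanishes on
$\Om\supset B_\rho(z)$. It is thus a test function for both equations,
and~\eqref{ell} gives
\[
0=\int_{\R^n}\langle A(\D v)-A(\D u),\D\eta\rangle\dd x
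\geq\Lambda^{-1}\int_{\R^n}|\D\eta|^2\dd x .
\]
Hence $\eta=0$. The upper bound follows in the same way with
$\eta=(u-v_{0,R})^+$, which vanishes on $B_R(0)\supset\Om$ because
$R\,\psi(1)\geq T\geq u$.

\smallskip\noindent\emph{Step 2: the current on the boundary.}
Let $x\in\pa\Om$ and $z=x-\rho\nu(x)$. Then $u(x)=v_{z,\rho}(x)=T$, and the lower
bound in~\eqref{comp} yields, for the one-sided derivatives at $x$,
\[
b(|X|)=|\D u|=-\pa_\nu u\leq-\pa_\nu v_{z,\rho}=b(\lambda).
\]
Therefore $|X|\leq\lambda$ on $\pa\Om$, for every $k$.

\smallskip\noindent\emph{Step 3: the flux.}
Take $k$ so large that $T>R$, and let $w=(u-R)^+$. This Lipschitz function equals
$T-R$ on $\overline\Om$. By~\eqref{comp} and~\eqref{tail}, it vanishes outside
$B_{2R}(0)$. Since $\dive(wX)=-|X||\D w|$ almost everywhere outside
$\overline\Om$, the Divergence Theorem gives
\[
\int_{\R^n\setminus\overline\Om}|X||\D w|\dd x=(T-R)\,\Phi .
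\]
Wherever $|\D w|>1$ we have $|X|>1$, so $|\D w|\leq|X||\D w|+1$. For $0<t<T-R$,
the set $\{w>t\}$ is bounded and contains $\Om$. By Lemma~\ref{hull} and the
coarea formula,
\[
(T-R)\,|\pa\Om^*|\leq\int_0^{T-R}P(\{w>t\})\dd t
=\int_{B_{2R}\setminus\overline\Om}|\D w|\dd x\leq(T-R)\,\Phi+|B_{2R}| .
\]
Thus $\Phi\geq|\pa\Om^*|-|B_{2R}|/(T-R)$. The radius $R$ does not depend on $k$,
so~\eqref{Tlarge} gives $\Phi\geq|\pa\Om^*|-\delta$ for large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{main}]
For small $\delta>0$, apply Theorem~\ref{flux} with the $b$ and $T$ of
Theorem~\ref{sat}. This gives
\[
\left(\frac{|\pa\Om^*|-\delta}{|\Sf^{n-1}|}\right)^{\!\frac{n-2}{n-1}}
\leq\frac{(1+\delta)^{\frac{n-2}{n-1}}}{|\Sf^{n-1}|}
\int_{\pa\Om}\frac{\HH^+}{n-1}\dd\sigma ,
\]
and~\eqref{mainf} follows as $\delta\to0$. A ball of radius $r$ is its own hull,
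by the Isoperimetric Inequality, and has $\HH=(n-1)/r$. All three members
of~\eqref{mainf} are then equal to $r^{n-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\Om$ is outward minimising, then $|\pa\Om|\leq|\pa\Om^*|$, and outward
variations show that $\HH\geq0$. So~\eqref{mainf} implies~\eqref{classical}.

For general $\Om$, inequality~\eqref{vol} follows from~\eqref{mainf}, the
Isoperimetric Inequality for $\Om^*$, and $|\Om|\leq|\Om^*|$. Balls give
equality. Conversely, equality forces $\Om^*$ to be a ball and
$|\Om^*\setminus\Om|=0$. Having smooth boundary, $\Om$ is then that ball.
\end{proof}

\end{document}
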